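\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sU}{\mathsf{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
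\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Minimal relations for $\Hom(\Z^2,\GL_n(\C))$]{Minimal relations in the equivariant cohomology ring of $\Hom(\Z^2,\GL_n(\C))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$ we find an explicit minimal generating set for the ideal of relations in the integral $\GL_n(\C)$-equivariant cohomology ring of $\Hom(\Z^2,\GL_n(\C))$. This ideal was previously known only as a saturation. The relations are coefficients of four families of power series, and modulo decomposable relations they span a direct sum of cyclic groups whose orders are greatest common divisors of binomial coefficients. Over a field in which $n!$ is invertible, we deduce a minimal presentation of the non-equivariant cohomology ring with $3n-1$ generators and $2n(n-1)$ relations. This answers a question of Gritschacher.
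\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We will determine a minimal set of relations for the integral cohomology ring of the commuting variety
\[
C_2(\GL_n(\C))=\Hom(\Z^2,\GL_n(\C))\,,
\]
taken equivariantly with respect to conjugation.

With rational coefficients, Baird \cite{Baird} identified the cohomology of spaces of commuting elements with a ring of Weyl group invariants. Starting from this, Kishimoto and Takeda \cite{KT} found minimal generating sets for most classical groups, and Takeda \cite{Takeda} computed the relations for the simple groups of rank two. The first presentation valid for all $n$, and over $\Z$, is due to Gritschacher \cite[Theorem 1.1]{G}. He shows that
\begin{equation}\label{eq:G}
H^\ast_{\GL_n(\C)}(C_2(\GL_n(\C));\Z)\cong A/\cJ\,,
\end{equation}
where $A$ is a free graded commutative $H^\ast(B\GL_n(\C))$-algebra on $3n$ generators, and $\cJ$ is the saturation of an explicit ideal with respect to the discriminant. This characterises $\cJ$, but it does not provide generators of $\cJ$, nor their number or degrees. For the non-equivariant ring over a field in which $n!$ is invertible, he gives an algorithm producing an additive basis of the relations, and he asks for explicit generators of the ideal \cite[after Example 6.6]{G}.

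Here we find such generators, equivariantly and over $\Z$, and we determine exactly which of them are needed at each prime.

\subsection{Our main theorem}
Fix $n\geq 1$. Let $\Lambda_n=\Z[e_1,\dots,e_n]=H^\ast(B\GL_n(\C);\Z)$. The algebra in \eqref{eq:G} is
\[
A=\Lambda_n\otimes \Z[Z_1,\dots,Z_n]\otimes \ext(X_1,\dots,X_n,Y_1,\dots,Y_n)\,,
\]
with $|e_l|=|Z_l|=2l$ and $|X_l|=|Y_l|=2l-1$. Let $\m\subseteq A$ be the ideal of elements of positive degree.

Put $E=1+e_1s+\dots+e_ns^n$. Let $T,X,Y\in A[[s]]$ be the unique power series which are congruent modulo $s^{n+1}$ to
\begin{equation}\label{eq:truncated}
\sum_{l=1}^n Z_ls^l\,,\qquad \sum_{l=1}^n(-1)^{l-1}X_ls^l\,,\qquad \sum_{l=1}^n(-1)^{l-1}Y_ls^l\,,
\end{equation}
respectively, and for which $ET$, $EX$ and $EY$ are polynomials of degree at most $n$. Set
\[
U=(1+T)XY-s^2\,\frac{dT}{ds}\,.
\]
For $\Theta\in\{1,X,Y,U\}$ define
\[
R^\Theta_{k,l}=\text{the coefficient of $s^l$ in }E\,T^k\,\Theta\,.
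\]
Its degree is $2l$, $2l-1$, $2l-1$ or $2l-2$, respectively. Let $\mathscr R$ be the set of triples $(\Theta,k,l)$ with $l>n$ and
\[
k\geq 2\ \text{ if }\Theta=1,\qquad k\geq 1\ \text{ if }\Theta\in\{X,Y\},\qquad k\geq 0\ \text{ if }\Theta=U.
\]
To such a triple we attach the integer
\begin{equation}\label{eq:d}
d^\Theta_{k,l}=\gcd\left\{\binom nj\ \middle|\ 2n-l<j\leq k\right\},\qquad\text{except that } d^1_{2,2n}=n\,.
\end{equation}
Here $\gcd\emptyset=0$, and $\binom nj=0$ unless $0\leq j\leq n$.

\begin{theorem}\label{thm:main}
For every $n\geq 1$ there is an isomorphism of $\Lambda_n$-algebras
\[
H^\ast_{\GL_n(\C)}(C_2(\GL_n(\C));\Z)\cong A\big/\big(R^\Theta_{k,l}\mid (\Theta,k,l)\in\mathscr R,\ d^\Theta_{k,l}\neq 1\big)\,,
\]
and the ideal on the right is $\cJ$. None of these relations can be omitted. More precisely,
\begin{equation}\label{eq:main}
\cJ/\m\cJ\cong\bigoplus_{(\Theta,k,l)\in\mathscr R}\Z/d^\Theta_{k,l}\,,
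\end{equation}
where the summand indexed by $(\Theta,k,l)$ is generated by the class of $R^\Theta_{k,l}$.
\end{theorem}

By Nakayama's lemma, a set of homogeneous elements generates $\cJ$ if and only if its image generates the group \eqref{eq:main}. So the theorem describes all homogeneous generating sets of $\cJ$. We list some consequences.

\begin{enumerate}
\item If $l>2n$ or $k\geq n$, the set in \eqref{eq:d} contains $\binom n0$ or $\binom nn$. So for $n\geq 3$ the $4n(n-1)$ relations with $n<l\leq 2n$ and $k<n$ suffice.
\item For $n\geq 3$, the number $4n(n-1)$ is the least possible if and only if $n$ is a prime power. Indeed, the greatest common divisor of $\binom n1,\dots,\binom n{n-1}$ is $p$ if $n$ is a power of the prime $p$, and is $1$ otherwise.
\item The ring \eqref{eq:G} is torsion free, so the presentation can be reduced to any field $\F$. A minimal set of relations over $\F$ consists of those $R^\Theta_{k,l}$ for which $d^\Theta_{k,l}$ vanishes in $\F$.
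\end{enumerate}

For the non-equivariant ring we let $\bar A=A\otimes_{\Lambda_n}\F$. Over $\bar A$ we have $E=1$, and $T,X,Y$ are just the polynomials \eqref{eq:truncated}.

\begin{theorem}\label{thm:main2}
Let $\F$ be a field in which $n!$ is invertible. Then
\[
H^\ast(C_2(\GL_n(\C));\F)\cong \bar A\big/\big(R^\Theta_{k,l}\mid (\Theta,k,l)\in\mathscr R,\ k+l\leq 2n\big)\,.
\]
The relation $R^U_{0,n+1}$ eliminates $Z_n$. What remains is a presentation with $3n-1$ generators and $2n(n-1)$ relations, and both sets are minimal.
\end{theorem}

The number of generators in Theorem \ref{thm:main2} is due to \cite{KT}. We do not compute the non-equivariant cohomology at the primes $p\leq n$, which are precisely its torsion primes (see \cite{GH}).

Relations asserting that a power series is a polynomial have several precedents. They include the Mumford relations for moduli of bundles on a curve (see \cite{EK}) and the relations among multisymmetric functions \cite{Domokos,Vaccarino}. The family $ET^k$ is an analogue of the relations in Weyl modules and fusion products for $\mathfrak{sl}_2[t]$ \cite{CP,FF}. The idea of looking for syzygies among products of two series at nearby points was suggested by the quadratic relations of Dumanski and Feigin \cite{DF}. Our proofs use none of these results. The only outside input is Theorem \ref{thm:G} below and, for Theorem \ref{thm:main2}, \cite[Proposition 6.2]{G}.

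\subsection{Outline of the paper}
In Section \ref{sec:relations} we pass to an algebra with infinitely many generators and check that the $R^\Theta_{k,l}$ are relations. In Section \ref{sec:syzygies} we write down a generating series of syzygies among them.

In Section \ref{sec:exact} we prove that these relations and syzygies are complete (Corollary \ref{cor:exact}). After dualising, this becomes a statement about poles of functions on a space of power series. It follows from the Weierstrass preparation theorem in degrees one and two.

In Section \ref{sec:minimal} we compute the constant terms of the syzygies, which finishes the proof of Theorem \ref{thm:main}. In Section \ref{sec:inverting} we deduce Theorem \ref{thm:main2} and work out the case $n=2$.

\section{A family of relations}\label{sec:relations}

Throughout, odd elements anticommute and tensor products obey the Koszul sign rule. Let
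\begin{align*}
A_\infty&=\Z[e_l,Z_l\mid l\geq 1]\otimes\ext(X_l,Y_l\mid l\geq 1)\,,\\
B&=\Z[t_1,\dots,t_n]\otimes\ext(u_1,\dots,u_n,v_1,\dots,v_n)\,,
\end{align*}
where $|t_i|=2$ and $|u_i|=|v_i|=1$. From now on we use the variable $x=s^{-1}$. Over $A_\infty$ we define
\begin{gather*}
E(x)=1+\sum_{l\geq 1}e_lx^{-l},\qquad T(x)=\sum_{l\geq 1}Z_lx^{-l},\\
X(x)=\sum_{l\geq 1}(-1)^{l-1}X_lx^{-l},\qquad Y(x)=\sum_{l\geq 1}(-1)^{l-1}Y_lx^{-l},
\end{gather*}
and $U=(1+T)XY+T'$, where $T'=dT/dx$. Let $\rho\colon A_\infty\to B$ be the ring homomorphism given by
\begin{gather*}
\rho(E)=\prod_{i=1}^n\Big(1+\frac{t_i}{x}\Big),\qquad \rho(1+T)=\prod_{i=1}^n\Big(1+\frac{u_iv_i}{x+t_i}\Big),\\
\rho(X)=\sum_{i=1}^n\frac{u_i}{x+t_i},\qquad \rho(Y)=\sum_{i=1}^n\frac{v_i}{x+t_i},
\end{gather*}
and put $\cI=\ker\rho$. We use \eqref{eq:G} in the following form.

\begin{theorem}[{\cite[Proposition 3.7 and Lemma 4.3]{G}}]\label{thm:G}
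The restriction of $\rho$ to the subalgebra $A\subseteq A_\infty$ has kernel $\cJ$. Its image is isomorphic, as a $\Lambda_n$-algebra, to $H^\ast_{\GL_n(\C)}(C_2(\GL_n(\C));\Z)$.
\end{theorem}

Let $\cP$ be the free $\Z[\tau]$-module on four symbols $1,\sX,\sY,\sU$. For $\pi\in\cP$ let $\pi(x)$ be the series obtained by substituting $T,X,Y,U$ for $\tau,\sX,\sY,\sU$. Let $R_{\pi,l}\in A_\infty$ be the coefficient of $x^{-l}$ in $E(x)\pi(x)$.

\begin{lemma}\label{lem:relations}
We have $R_{\pi,l}\in\cI$ for all $\pi\in\cP$ and $l>n$.
\end{lemma}

\begin{proof}
Since $\rho(T')=-\rho(1+T)\sum_iu_iv_i/(x+t_i)^2$, we have
\[
\rho(U)=\rho(1+T)\sum_{i\neq j}\frac{u_iv_j}{(x+t_i)(x+t_j)}\,.
\]
Consider the $\Z$-span of the products $\prod_{i\in I}m_i/(x+t_i)$, where $I\subseteq\{1,\dots,n\}$ and $m_i\in\{u_i,v_i,u_iv_i\}$. It is stable under multiplication by $u_iv_i/(x+t_i)$, so it contains $\rho(\pi(x))$. Multiplying any of these products by $\rho(E)$ gives a polynomial in $x^{-1}$ of degree at most $n$.
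\end{proof}

We call the relations $R_{\pi,l}$ with $\pi\in\{1,\tau,\sX,\sY\}$ and $l>n$ \emph{linear}. They serve to eliminate $e_l,Z_l,X_l,Y_l$ for $l>n$. The quotient of $A_\infty$ by them is therefore $A$, and our series map to those of the introduction. The ideal $\cI$ maps onto $\cJ$, and the remaining $R_{\pi,l}$, for $\pi$ a monomial, map to the $R^\Theta_{k,l}$ with $(\Theta,k,l)\in\mathscr R$. If $\m_\infty$ is the augmentation ideal of $A_\infty$, then
\begin{equation}\label{eq:stable}
\cJ/\m\cJ=(\cI/\m_\infty\cI)\big/\langle\text{linear relations}\rangle\,.
\end{equation}

Let $M_1$ be the direct sum of copies of $\cP$ indexed by $l>n$, and write $[\pi,l]$ for $\pi$ in the $l$-th copy. Define a map of right $A_\infty$-modules
\[
\partial_1\colon M_1\otimes A_\infty\to A_\infty\,,\qquad [\pi,l]\otimes a\mapsto R_{\pi,l}\,a\,.
\]
We give $\tau,\sX,\sY,\sU$ the degrees $0,-1,-1,-2$, and $[\pi,l]$ the degree $|\pi|+2l$. Then $\partial_1$ preserves degrees.

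We also need a second grading, the \emph{weight}. The elements $e_l,t_i$ have weight $0$, the elements $X_l,Y_l,u_i,v_i,\sX,\sY$ have weight $1$, and $Z_l,\tau,\sU$ have weight $2$. The maps $\rho$ and $\partial_1$ do not lower weights. For any such map, a superscript $0$ denotes its weight-preserving component. Thus $\rho^0$ differs from $\rho$ in that $\rho^0(T)=\sum_iu_iv_i/(x+t_i)$, and $\partial_1^0$ differs from $\partial_1$ in that $U$ is replaced by
\[
U^0=XY+T'\,.
\]

\section{A family of syzygies}\label{sec:syzygies}

Let $y$ be a second variable, and give $x,y$ degree $2$ and weight $0$. Put
\[
\delta=x-y,\qquad \cO=\Z[x,y],\qquad \cO^+=\Z[x+y,xy]\,.
\]
For $c\in\Z[x^{\pm1},y^{\pm1},\delta^{-1}]$, let $\res(c)$ be the coefficient of $x^{-1}y^{-1}$ after expanding $\delta^{-1}=-\sum_{i\geq 0}x^iy^{-i-1}$. We apply $\res$ coefficientwise to series.

Let $\cL=\cO[\delta^{-1}]\otimes\cP\otimes\cP$. We write its elementary tensors as $c\,\pi_x\tilde\pi_y$. Substituting $\pi(x)\tilde\pi(y)$ for $\pi_x\tilde\pi_y$ turns $\Xi\in\cL$ into a series $\Xi(x,y)$. Define $\partial\colon\cL\to M_1\otimes A_\infty$ by
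\begin{equation}\label{eq:partial}
\partial(c\,\pi_x\tilde\pi_y)=\sum_{l>n}[\pi,l]\otimes\res\big(\delta\,(xy)^nx^{-l}c\,E(y)\tilde\pi(y)\big)\,.
\end{equation}
The sum is finite by homogeneity. The same residue vanishes for $l\leq n$, because no negative powers of $x$ occur. Hence
\begin{equation}\label{eq:composite}
\partial_1\partial(\Xi)=\res\big(\delta\,(xy)^nE(x)E(y)\,\Xi(x,y)\big)\,.
\end{equation}

We organise the syzygies by means of two auxiliary algebras,
\[
\cD_1=\ext(\alpha,\beta)\otimes\Gamma[r]\,,\qquad \cD_2=\ext(a_0,a_1,b_0,b_1)\otimes\Gamma[q_0,q_1]\,,
\]
where $\Gamma$ denotes a divided power algebra over $\Z$. Put
\begin{equation}\label{eq:coordinates}
\begin{aligned}
\alpha_x&=\frac{a_1x-a_0}{\delta},&\beta_x&=\frac{b_1x-b_0}{\delta},& r_x&=\frac{q_1x-q_0+\kappa}{\delta},\\
\alpha_y&=-\frac{a_1y-a_0}{\delta},&\beta_y&=-\frac{b_1y-b_0}{\delta},& r_y&=-\frac{q_1y-q_0+\kappa}{\delta},
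\end{aligned}
\end{equation}
where $\kappa=\alpha_x\beta_x+\alpha_y\beta_y$. Let $\nabla_i=(x^i\tau_x-y^i\tau_y)/\delta$ for $i=0,1$. For $z\in\{x,y\}$ let
\[
\psi_z=(1+\tau_z)(1+\alpha_z\sX_z+\beta_z\sY_z)-\alpha_z\beta_z(\sU_z-\nabla_0)\,.
\]
We define elements $\Psi_\mu\in\cL$, indexed by the basis monomials $\mu$ of $\cD_2$, by
\[
\Psi=\exp(q_1\nabla_1-q_0\nabla_0)\,\psi_x\psi_y=\sum_\mu\mu\,\Psi_\mu\,.
\]
Let $M_2$ be the free $\cO^+$-module on the monomials $\mu$, and define
\[
\partial_2\colon M_2\otimes A_\infty\to M_1\otimes A_\infty\,,\qquad w\mu\otimes a\mapsto\partial(w\Psi_\mu)\,a\qquad(w\in\cO^+)\,.
\]

Each $\Psi_\mu$ is homogeneous in degree, and we grade $M_2$ so that $\partial_2$ preserves degrees. We give $a_i,b_i$ weight $1$ and $q_i$ weight $2$. Then $\partial_2$ does not lower weights. Its component $\partial_2^0$ is obtained by replacing $U$ with $U^0$ in \eqref{eq:partial} and deleting the factors $1+\tau_z$ from $\psi_z$. Since $r_x\tau_x+r_y\tau_y=q_1\nabla_1-q_0\nabla_0+\kappa\nabla_0$, this deletion turns $\Psi$ into
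\begin{equation}\label{eq:Psi0}
\Psi^0=P_xP_y\,,\qquad\text{where }P=e^{r\tau}(1+\alpha\sX+\beta\sY-\alpha\beta\sU)
\end{equation}
and $P_z$ is $P$ with a subscript $z$ on every letter. The modules $A_\infty$, $M_1\otimes A_\infty$ and $M_2\otimes A_\infty$ have finite rank for each fixed degree and weight.

\begin{lemma}\label{lem:complex}
We have $\partial_1\partial_2=0$, and hence $\partial_1^0\partial_2^0=0$.
\end{lemma}

\begin{proof}
Call a series \emph{regular} if the coefficient of each monomial of $\cD_2\otimes A_\infty$ lies in $\Q[x^{\pm1},y^{\pm1}]$. If $G(x,y)$ is regular, then
\begin{equation}\label{eq:divided}
(G(x,y)-G(y,x))/\delta
\end{equation}
is regular and symmetric in $x,y$. Write $Z=1+T$. After substituting the series for the symbols, the definition of $U$ gives
\[
\psi_z=Z(z)\exp\Big(\alpha_zX(z)+\beta_zY(z)-\alpha_z\beta_z\frac{T'(z)-\nabla_0}{Z(z)}\Big)\,.
\]
The series $\nabla_0$, $\nabla_1$, $\sum_z\alpha_zX(z)$ and $\sum_z\beta_zY(z)$ are visibly of the form \eqref{eq:divided}. So is the sum over $z$ of the last term of the exponent, with
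\[
G(x,y)=-(a_1x-a_0)(b_1x-b_0)\,\frac{T'(x)-\nabla_0}{\delta\,Z(x)}\,.
\]
This $G$ is regular because $T'(x)-\nabla_0$ vanishes for $x=y$. Therefore every $\Psi_\mu(x,y)$ is regular and symmetric. For $\Xi=w\Psi_\mu$ with $w\in\cO^+$, the right hand side of \eqref{eq:composite} is then the coefficient of $x^{-1}y^{-1}$ in a regular antisymmetric series, which is zero.
\end{proof}

\section{Completeness of the relations and syzygies}\label{sec:exact}

The aim of this section is to prove that the complex
\begin{equation}\label{eq:complex}
M_2\otimes A_\infty\xrightarrow{\ \partial_2^0\ }M_1\otimes A_\infty\xrightarrow{\ \partial_1^0\ }A_\infty\xrightarrow{\ \rho^0\ }B
\end{equation}
is exact at its two inner terms. We do this by dualising.

\subsection{Weierstrass preparation}
Consider rings $S$ which are tensor products of a localised polynomial ring $S_0$ over $\Z$, an exterior algebra on odd variables, and a divided power algebra on even variables. Let $S^+$ be the $S_0$-span of the non-constant monomials in the last two factors. Every even element of $S^+$ has all its divided powers in $S^+$.

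Let $t$ be an even variable and let $u,v$ be odd variables. An \emph{admissible series} over $S$ is an expression
\[
f=f_0+f_1u+f_2v+f_3uv\,,
\]
where $f_0\in S_0[[t]]$, the series $f_1,f_2\in S[[t]]$ have odd coefficients, and $f_3\in S^+[[t]]$ has even coefficients. Products of admissible series are admissible.

Let $\cH$ be the tensor product of the polynomial ring on the coefficients $p_0,p_1,\dots$ of a generic $f_0$, the exterior algebra on those of $f_1,f_2$, and the divided power algebra on those of $f_3$. An admissible series $f$ over $S$ determines a ring homomorphism $\cH\to S$, written $h\mapsto h(f)$. We use the same notation after tensoring with a field. Let $\cH_m\subseteq\cH$ be the part of \emph{polynomial degree} $m$ in all the coefficients.

Put $\xi=\alpha u+\beta v+ruv$. Define $\xi_x,\xi_y$ in the same way from \eqref{eq:coordinates}. Multiplying out, we find
\begin{equation}\label{eq:product}
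(t+x+\xi_x)(t+y+\xi_y)=F_2+(x+y)t+xy\,,
\end{equation}
where
\[
F_2=t^2+(a_1t+a_0)u+(b_1t+b_0)v+(q_1t+q_0-a_1b_1)uv\,.
\]
We also put $F_1=t+\xi$.

\begin{lemma}\label{lem:weierstrass}
Let $g$ be the generic admissible series, and let $j\in\{1,2\}$. Then $h\mapsto h(F_jg)$ is an isomorphism
\[
\cH/(p_0,\dots,p_{j-1})\,[p_j^{-1}]\xrightarrow{\ \cong\ }\cH[p_0^{-1}]\otimes\cD_j
\]
which preserves the polynomial degree. In particular, over any field, the substitution is injective on $\cH/(p_0,\dots,p_{j-1})$.
\end{lemma}

\begin{proof}
Let $f$ be admissible over $S$, with $f_0=t^jg_0$ for a unit $g_0\in S_0[[t]]$. We claim that $f$ factors uniquely as $(t^j+\phi_1u+\phi_2v+\phi_3uv)\,g$, with both factors admissible and the $\phi_i$ polynomials of degree less than $j$. The equations to be solved are
\[
f_i=\phi_ig_0+t^jg_i\quad(i=1,2),\qquad f_3+\phi_1g_2+g_1\phi_2=\phi_3g_0+t^jg_3\,.
\]
They have unique solutions, since $S[[t]]=g_0S[t]_{<j}\oplus t^jS[[t]]$ and the same holds for the odd part of $S$ and the even part of $S^+$. Now $F_j$ is the generic first factor. So factoring the generic series over the left hand ring defines an inverse homomorphism. The last assertion holds because $p_j$ is not a zero divisor.
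\end{proof}

\subsection{The dual complex}
Let $\cG\cong\cH/(p_0-1)$ be the part of polynomial degree zero in $\cH[p_0^{-1}]$. Its elements can be evaluated on any admissible $f$ for which $f_0(0)$ is a unit, and the value does not change if $f$ is rescaled. We call $f$ \emph{normalised} if $f_0(0)=1$.

For $\Theta\in\{X,Y,T\}$, let $\langle-,\Theta\rangle$ be the linear map sending $(-t)^i$ to the coefficient of $x^{-i-1}$ in $\Theta(x)$. We view $\Z[e_1,e_2,\dots]$ as the ring of symmetric functions in $t_1,t_2,\dots$. For normalised $f$ we define
\[
N(f)=\prod_{i\geq 1}f_0(t_i)\cdot\exp\Big(\Big\langle\frac{f_1}{f_0},X\Big\rangle+\Big\langle\frac{f_2}{f_0},Y\Big\rangle+\Big\langle\frac{f_3}{f_0}+\frac{f_1f_2}{f_0^2},T\Big\rangle\Big)\,,
\]
an element of the completed tensor product of $S$ and $A_\infty$. The three series in the exponent are the coefficients of $u$, $v$ and $uv$ in $\log(f/f_0)$. Consequently
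\begin{equation}\label{eq:norm}
N(fg)=N(f)N(g)\,,\qquad \rho^0N(f)=\prod_{i=1}^nf(t_i,u_i,v_i)\,.
\end{equation}
As $\langle(x+t)^{-1},\Theta\rangle=\Theta(x)$ and $\langle(x+t)^{-2},T\rangle=-T'(x)$, we also have
\begin{equation}\label{eq:onepoint}
N\Big(\frac{t+x+\xi}{x}\Big)=E(x)\,e^{rT(x)}\big(1+\alpha X(x)+\beta Y(x)-\alpha\beta U^0(x)\big)\,.
\end{equation}

Fix a field $\F$. For a module graded by degree and weight, $(-)^\vee$ denotes the bigraded dual with values in $\F$. Linear forms are applied to expressions such as $N(f)$ after moving all coefficients from $S$ to the left. From now on $g$ denotes the generic normalised series, with coefficients in $\cG$.

The coefficients of $g_1/g_0$, $g_2/g_0$ and $g_3/g_0+g_1g_2/g_0^2$, together with $p_1,p_2,\dots$, form another system of exterior, divided power and polynomial generators of $\cG$. In these generators $N(g)$ is a sum of terms $\pm\gamma\otimes a$. Here $\gamma$ runs through the monomial basis of $\cG$, while $a$ runs through the basis of $A_\infty$ formed by products of a monomial symmetric function and a monomial in the $X_l,Y_l,Z_l$. Applying linear forms to $N(g)$ therefore identifies
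\[
A_\infty^\vee=\cG\otimes\F\,.
\]
Under this identification, the form corresponding to $h$ takes the value $h(f)$ on $N(f)$. In the same way, with $P$ as in \eqref{eq:Psi0}, we identify $\varphi\in(M_1\otimes A_\infty)^\vee$ with the polar part
\[
\Phi(g,x,\xi)=\sum_{l>n}x^{-l}\,\varphi\big([P,l]\otimes N(g)\big)\ \in\ \bigoplus_{l>n}x^{-l}\,\cG\otimes\cD_1\otimes\F\,.
\]

\begin{lemma}\label{lem:transpose}
The transpose of $\partial_1^0$ sends $h\in\cG\otimes\F$ to the sum of the terms $x^{-l}$, $l>n$, in $h((t+x+\xi)g)$. A polar part $\Phi$ lies in the kernel of the transpose of $\partial_2^0$ if and only if
\begin{equation}\label{eq:cycle}
\res\Big(\delta\,(xy)^nw\;\Phi\big((t+y+\xi_y)g,\,x,\,\xi_x\big)\Big)=0\qquad\text{for all }w\in\cO^+.
\end{equation}
Here the residue is taken coefficientwise in the monomial basis of $\cG\otimes\cD_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:norm} and \eqref{eq:onepoint}, $\partial_1^0([P,l]\otimes N(g))$ is the coefficient of $x^{-l}$ in $N((t+x+\xi)g/x)$. This gives the first statement. By the same formulae together with \eqref{eq:partial} and \eqref{eq:Psi0},
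\[
\sum_\mu\mu\,\partial_2^0\big(w\mu\otimes N(g)\big)=\sum_{l>n}\res\Big(\delta\,(xy)^nw\,x^{-l}\,[P_x,l]\otimes N\big((t+y+\xi_y)g/y\big)\Big)\,,
\]
where $[P_x,l]$ is $[P,l]$ with $\xi_x$ in place of $\xi$. Applying $\varphi$ gives the second statement.
\end{proof}

\subsection{Exactness}

\begin{proposition}\label{prop:dual}
For every field $\F$ the sequence
\[
0\to p_0^{-n}\cH_n\otimes\F\to A_\infty^\vee\to(M_1\otimes A_\infty)^\vee\to(M_2\otimes A_\infty)^\vee
\]
is exact.
\end{proposition}

\begin{proof}
All rings in this proof are tensored with $\F$. For $h\in\cH_m$ we have
\begin{equation}\label{eq:leading}
(p_0^{-m}h)\big((t+x+\xi)g\big)=x^{-m}\big(h(F_1g)+O(x)\big)\,.
\end{equation}
By Lemma \ref{lem:weierstrass} and homogeneity, $h(F_1g)\neq 0$ unless $p_0$ divides $h$. So the order of the pole of an element of $\cG$ along $p_0=0$ equals the order of the pole of \eqref{eq:leading} at $x=0$. This proves exactness at $A_\infty^\vee$.

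Now let $\Phi=\sum_{n<l\leq m}x^{-l}\Phi_l(g,\xi)$ satisfy \eqref{eq:cycle}. It suffices to find $h\in\cH_m/p_0\cH_{m-1}$ with $h(F_1g)=\Phi_m$. Indeed, we can then lift $h$ to $\cH_m$, subtract the image of $p_0^{-m}h$ from $\Phi$, and induct on $m$ using \eqref{eq:leading}. By Lemma \ref{lem:weierstrass} with $j=1$, there is an element
\[
h\in\cH/(p_0)\,[p_1^{-1}]
\]
of polynomial degree $m$ which corresponds to $p_0^m\Phi_m$. We must show that $h$ has no pole along $p_1=0$.

Consider
\[
\Omega=(xy)^m\,\Phi\big((t+y+\xi_y)g,\,x,\,\xi_x\big)\,.
\]
Its coefficients in the monomial basis of $\cG\otimes\cD_2$ lie in $\F[x,y^{\pm1},\delta^{-1}]$, so we may set $x=0$. By \eqref{eq:product} and the definition of $h$,
\begin{equation}\label{eq:Omega}
\Omega|_{x=0}=h\big((F_2+yt)g\big)\,.
\end{equation}
We claim that \eqref{eq:Omega} involves no negative powers of $y$. Otherwise some coefficient of $\Omega$ has a homogeneous component
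\[
c=c_0\,y^{-j-1}(1+O(x/y))\qquad\text{with }j\geq 0,\ c_0\in\F^\times.
\]
Take $w=(xy)^{m-n-1}(x+y)^j$ in \eqref{eq:cycle}. The other homogeneous components of this coefficient do not contribute to the residue, and $c$ contributes
\[
\res\big(\delta\,(x+y)^jc/(xy)\big)=-c_0\neq 0\,.
\]
This contradiction proves the claim.

Write $h=p_1^{-\nu}h'$ with $h'\in\cH/(p_0)$ and $\nu\geq 0$ minimal. As $p_1((F_2+yt)g)=y$, we have
\[
h'\big((F_2+yt)g\big)=y^\nu\,\Omega|_{x=0}\,.
\]
If $\nu>0$, the claim allows us to set $y=0$, and we obtain $h'(F_2g)=0$. Since $h'$ is homogeneous, Lemma \ref{lem:weierstrass} with $j=2$ shows that $p_1$ divides $h'$. This contradicts the minimality of $\nu$. Hence $\nu=0$.
\end{proof}

\begin{corollary}\label{cor:exact}
The complex \eqref{eq:complex} is exact at $A_\infty$ and at $M_1\otimes A_\infty$. Moreover:
\begin{enumerate}
\item $\cI=\im\partial_1$;
\item every element of $\ker\partial_1$ is congruent modulo $\im\partial_2$ to elements of arbitrarily high weight.
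\end{enumerate}
\end{corollary}

\begin{proof}
Fix a degree and a weight, so that \eqref{eq:complex} consists of free abelian groups of finite rank. By Proposition \ref{prop:dual}, it is exact at $M_1\otimes A_\infty$ after tensoring with any field. By the universal coefficient theorem it is exact there over $\Z$.

By the same proposition, the dimension of $\operatorname{coker}(\partial_1^0)\otimes\F$ does not depend on $\F$. So $\operatorname{coker}(\partial_1^0)$ is torsion free. By \eqref{eq:norm}, the image of the transpose of $\rho^0$ over $\Q$ is spanned by the coefficients of $\prod_{i=1}^ng(t_i,u_i,v_i)$. Up to sign these are the products of $n$ coefficients of $g$, so they span $p_0^{-n}\cH_n\otimes\Q$. Thus $\ker\rho^0/\im\partial_1^0$ is a torsion subgroup of $\operatorname{coker}(\partial_1^0)$, and hence zero.

For (1), let $a\in\cI$ be homogeneous in degree. Its component of lowest weight lies in $\ker\rho^0$, so it equals $\partial_1^0(b)$ for some $b$. Then $a-\partial_1(b)$ lies in $\cI$, by Lemma \ref{lem:relations}, and begins in higher weight. The process ends, because the weights in a fixed degree of $A_\infty$ are bounded. The same argument, with Lemma \ref{lem:complex}, proves (2).
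\end{proof}

\section{Minimality of the relations}\label{sec:minimal}

Let $\varepsilon\colon M_1\otimes A_\infty\to M_1$ be reduction modulo $\m_\infty$. By Corollary \ref{cor:exact}(1),
\[
\cI/\m_\infty\cI=M_1/\varepsilon(\ker\partial_1)\,.
\]
Fix a degree. Since $T^k$ is divisible by $x^{-k}$, there is a $K\geq n+2$ such that $\tau^KM_1\subseteq\ker\partial_1$ in this degree. By Corollary \ref{cor:exact}(2) we have, in this degree,
\begin{equation}\label{eq:quotient}
\cI/\m_\infty\cI=M_1\big/\big(\varepsilon\partial_2(M_2)+\tau^KM_1\big)\,.
\end{equation}
We work modulo $\tau^K$ for the rest of the section.

By \eqref{eq:partial}, $\varepsilon\partial(\Xi)$ depends only on the element $\bar\Xi\in\cO[\delta^{-1}]\otimes\cP$ obtained by setting $\tau_y,\sX_y,\sY_y,\sU_y$ equal to zero and dropping the subscript $x$ from the other symbols. Explicitly, a term $c\,\pi$ of $\bar\Xi$ contributes
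\begin{equation}\label{eq:constant}
\sum_{l>n}\res\big(\delta\,(xy)^nx^{-l}c\big)\,[\pi,l]\,.
\end{equation}
So we need to compute the $\cO^+$-module $\cN$ spanned by the $\bar\Psi_\mu$. Put $\cO'=\cO^++\delta\cO$.

\begin{lemma}\label{lem:N}
After discarding the components along $1,\tau,\sX,\sY$, the module $\cN$ becomes
\[
\delta^{-4}\cO'\,\tau^2\ \oplus\ \bigoplus_{k\geq 3}\delta^{-k-2}\cO\,\tau^k\ \oplus\ \bigoplus_{k\geq 1}\delta^{-k-2}\cO\,\{\tau^k\sX,\tau^k\sY\}\ \oplus\ \bigoplus_{k\geq 0}\delta^{-k-2}\cO\,\tau^k\sU\,.
\]
\end{lemma}

\begin{proof}
We have $\bar\nabla_i=x^i\tau/\delta$ and $\cO=\cO^+\oplus\cO^+x$. So the coefficients of the exponential factor of $\bar\Psi$ span, over $\cO^+$, the ring
\[
\cQ=\cO^+\oplus\bigoplus_{k\geq 1}\cO\,(\tau/\delta)^k\,.
\]
The element $Z=1+\tau$ is a unit of $\cQ$. Hence $\cN$ is the $\cQ$-module generated by the coefficients of
\[
\bar\psi_x\bar\psi_y=\big(Z(1+\alpha_x\sX+\beta_x\sY)-\alpha_x\beta_x(\sU-\tau/\delta)\big)\big(1+\alpha_y\beta_y\,\tau/\delta\big)\,.
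\]
Note that $\alpha_x\alpha_y=-a_0a_1/\delta$ and $\beta_x\beta_y=-b_0b_1/\delta$. For $c\in\cO$ let $c^\ast$ be $c$ with $x$ and $y$ exchanged. Reading off the terms of degree $0,1,2,3,4$ in the $a_i,b_i$, we see that $\cN$ is generated over $\cQ$ by the following elements, where $c$ ranges over $\cO$:
\begin{gather*}
1;\qquad \frac{c\,\sX}{\delta},\ \frac{c\,\sY}{\delta};\qquad \omega(c)=\frac{c\,\sU}{\delta^2}-\frac{(c+c^\ast Z)\tau}{\delta^3};\\
\frac{c\,\tau\sX}{\delta^3},\ \frac{c\,\tau\sY}{\delta^3};\qquad \chi=\frac{\tau\sU}{\delta^3}-\frac{\tau^2}{\delta^4}\,.
\end{gather*}

Let $\mathfrak c=(2,\delta)\subseteq\cO$. Then $c+c^\ast\in\mathfrak c$ for all $c\in\cO$. Also $\mathfrak c\subseteq\cO'$, because $2c=(c+c^\ast)+(c-c^\ast)$. Let $\cN'$ be the direct sum of the module in the statement with
\[
\delta^{-2}\mathfrak c\ \oplus\ \delta^{-3}\mathfrak c\,\tau\ \oplus\ \delta^{-2}\cO\,\{\sX,\sY\}\,.
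\]
It is a $\cQ$-module containing all the generators, so $\cN\subseteq\cN'$.

Conversely, the summands involving $\sX$ and $\sY$ in the statement lie in $\cN$, by the fourth family of generators. Next,
\[
\chi-\frac{\tau}{\delta}\,\omega(1)=\frac{Z\tau^2}{\delta^4}\,,\qquad \frac{c\,\tau}{\delta}\,\omega(x)-\frac{c\,x\,\tau}{\delta}\,\omega(1)=\frac{c\,Z\tau^2}{\delta^3}\,.
\]
So $\cN$ contains $\cQ\,\tau^2/\delta^4$ and $\cO\,\tau^2/\delta^3$, and hence the summands along $\tau^k$ for all $k\geq 2$. Finally, the elements $\omega(c)$ and $c\,(\tau/\delta)^k\omega(1)$, $k\geq 1$, have $\sU$-components $c\,\tau^k\sU/\delta^{k+2}$, $k\geq 0$. Their other components lie in summands of $\cN'$ which are either discarded or already known to lie in $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A homogeneous $c$ contributes to only one term of \eqref{eq:constant}. So \eqref{eq:stable}, \eqref{eq:quotient} and Lemma \ref{lem:N} show that $\cJ/\m\cJ$ is the direct sum of the cyclic groups generated by the $R^\Theta_{k,l}$. For $k\geq K$ these groups vanish in the chosen degree, in agreement with \eqref{eq:d}. For $k<K$, the order of $R^\Theta_{k,l}$ is the greatest common divisor of the integers
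\begin{equation}\label{eq:orders}
\res\big(\delta^{-k-1}(xy)^nx^{-l}c\big)\,.
\end{equation}
Here $c$ runs through the polynomials of degree $\gamma=k+l-2n-1$ in $\cO$, or in $\cO'$ if $(\Theta,k)=(1,2)$.

The polynomials of degree $\gamma$ in $\cO$ have the basis $x^i\delta^{\gamma-i}$, $0\leq i\leq\gamma$. Put $j=2n+1-l+i$, so that $j$ runs through the range $2n-l<j\leq k$. For $c=x^i\delta^{\gamma-i}$, the integer \eqref{eq:orders} is
\[
\res\big(x^{j-n-1}y^n\delta^{-j-1}\big)=(-1)^{j+1}\binom nj\,.
\]
This gives \eqref{eq:d} when $(\Theta,k)\neq(1,2)$.

Let $(\Theta,k)=(1,2)$, so that $\gamma=l+1-2n$. The image of $\cO^+$ in $\cO/(\delta)=\Z[x]$ is $\Z[2x,x^2]$. So we get a basis of $\cO'$ in degree $\gamma$ from the one above by replacing $x^\gamma$ with $2x^\gamma$ when $\gamma$ is odd. This changes nothing if $\gamma\leq 0$. It does not affect the greatest common divisor if $\gamma\geq 2$, since $j=0$ then occurs for $i=\gamma-2$. If $\gamma=1$, that is, $l=2n$, the order is $\gcd\big(n,2\binom n2\big)=n$.

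This proves \eqref{eq:main}. By Nakayama's lemma the $R^\Theta_{k,l}$ with $d^\Theta_{k,l}\neq 1$ generate $\cJ$, and no proper subset of them does. Theorem \ref{thm:G} completes the proof.
\end{proof}

\section{Inverting $n!$}\label{sec:inverting}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The binomial coefficients $\binom nj$, $0\leq j\leq n$, are units in $\F$. So $d^\Theta_{k,l}$ vanishes in $\F$ precisely when the range in \eqref{eq:d} is empty, that is, when $k+l\leq 2n$. The number of such triples in $\mathscr R$ is
\[
\binom{n-1}{2}+2\binom n2+\binom{n+1}{2}=2n(n-1)+1\,.
\]

By \cite[Proposition 6.2]{G} and the discussion following its proof, $(A/\cJ)\otimes\F$ is a free $\Lambda_n\otimes\F$-module, and
\[
H^\ast(C_2(\GL_n(\C));\F)\cong(A/\cJ)\otimes_{\Lambda_n}\F\,.
\]
As $A/\cJ$ is also torsion free, the sequence $0\to\cJ\to A\to A/\cJ\to 0$ remains exact after applying $-\otimes_{\Lambda_n}\F$. The ideal of relations in $\bar A$ is therefore $\bar\cJ=\cJ\otimes_{\Lambda_n}\F$, and
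\[
\bar\cJ/\m\bar\cJ=(\cJ/\m\cJ)\otimes\F\,.
\]
By Theorem \ref{thm:main}, the $R^\Theta_{k,l}$ with $k+l\leq 2n$ form a basis of this vector space. So they generate $\bar\cJ$ minimally.

The relation $R^U_{0,n+1}$ equals $-nZ_n$ plus decomposable terms. All the other relations are decomposable in $\bar A$: the $R^U_{0,l}$ with $l>n+1$ have degree greater than $2n$, and the rest involve only weights at least $3$. Passing to the quotient by $R^U_{0,n+1}$ thus removes one generator and one basis element of $\bar\cJ/\m\bar\cJ$, and leaves a minimal presentation.
\end{proof}

\begin{example}
For $n=1$ the only relation in Theorem \ref{thm:main} is $R^U_{0,2}=X_1Y_1-Z_1$. For $n=2$ there are nine relations. In $\cJ/\m\cJ$, the classes of
\[
R^U_{0,3},\quad R^U_{0,4},\quad R^X_{1,3},\quad R^Y_{1,3},\quad R^U_{1,3}
\]
have infinite order, and those of $R^X_{1,4}$, $R^Y_{1,4}$, $R^U_{1,4}$, $R^1_{2,4}$ have order two.

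In $\bar A$, the relation $R^U_{0,3}$ reads $2Z_2=Z_1X_1Y_1-X_1Y_2-X_2Y_1$. Substituting this and simplifying, we find that $H^\ast(C_2(\GL_2(\C));\Q)$ is the quotient of $\Q[Z_1]\otimes\ext(X_1,X_2,Y_1,Y_2)$ by the four relations
\[
X_2Y_2,\qquad X_1X_2Y_1+2Z_1X_2,\qquad X_1Y_1Y_2-2Z_1Y_2,\qquad Z_1^2-Z_1X_1Y_1\,.
\]
The first three occur in \cite[Example 6.6]{G}, where $Z_1$ is called $\bar W_1$. The fourth appears to be missing from the list given there. It can be checked directly, since $\rho$ sends both $Z_1^2$ and $Z_1X_1Y_1$ to $2u_1v_1u_2v_2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Baird} T.~Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. \textbf{7} (2007), 737--754.

\bibitem{CP} V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001), 191--223.

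\bibitem{Domokos} M.~Domokos, \emph{Vector invariants of a class of pseudo-reflection groups and multisymmetric syzygies}, arXiv:0706.2154.

\bibitem{DF} I.~Dumanski and E.~Feigin, \emph{Reduced arc schemes for Veronese embeddings and global Demazure modules}, Commun. Contemp. Math. \textbf{25} (2023).

\bibitem{EK} R.~Earl and F.~Kirwan, \emph{Complete sets of relations in the cohomology rings of moduli spaces of holomorphic bundles and parabolic bundles over a Riemann surface}, arXiv:math/0305345.

\bibitem{FF} B.~Feigin and E.~Feigin, \emph{$q$-characters of the tensor products in $\mathfrak{sl}_2$-case}, Mosc. Math. J. \textbf{2} (2002), 567--588.

\bibitem{G} S.~Gritschacher, \emph{The equivariant cohomology ring of the representation variety $\Hom(\Z^2,\GL_n(\C))$}, arXiv:2601.00683.

\bibitem{GH} S.~Gritschacher and C.~Hone, \emph{Torsion primes for spaces of commuting elements in Lie groups}, arXiv:2608.21191.

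\bibitem{KT} D.~Kishimoto and M.~Takeda, \emph{Spaces of commuting elements in the classical groups}, Adv. Math. \textbf{386} (2021), arXiv:2006.15761.

\bibitem{Takeda} M.~Takeda, \emph{Cohomology of the spaces of commuting elements in Lie groups of rank two}, arXiv:2010.08322.

\bibitem{Vaccarino} F.~Vaccarino, \emph{The ring of multisymmetric functions}, Ann. Inst. Fourier \textbf{55} (2005), 717--731.

\end{thebibliography}

\end{document}
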